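\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\title{Independence properties of the Matsumoto--Yor type\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be independent positive random variables and let $f$ be a strictly decreasing real function on $(0,\infty)$. We determine all the cases in which $U=f(X+Y)$ and $V=f(X)-f(X+Y)$ are independent. No density is assumed to exist, and $f$ is not assumed to be continuous or onto. If $Y$ is not constant, then either $Y$ is exponential, in which case $f$ is almost arbitrary, or $f$ belongs to one of six explicit classes. All the laws are identified. This solves a problem posed by Koudou and Vallois, and it corrects and extends their classification of the smooth solutions. For continuous $f$, the same conclusion holds as soon as $U$ is independent of an arbitrarily remote tail of $V$.
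\end{abstract}

\section{Introduction}

The generalized inverse Gaussian (GIG) distributions are the laws on $(0,\infty)$ with density proportional to $x^{p-1}e^{-ax-c/x}$, where $p\in\R$ and $a,c>0$. Like the gamma distributions, they are characterized by an independence property. Given independent positive random variables $X,Y$ and a function $f$, set
\begin{equation}\label{UV}
U=f(X+Y),\qquad V=f(X)-f(X+Y).
\end{equation}

\begin{enumerate}
\item[\textbf{(1)}] Two choices of $f$ are classical.
\begin{enumerate}
\item[\textbf{(a)}] For $f(x)=1/x$, the variables $U$ and $V$ are independent when $X$ is GIG and $Y$ is gamma, with matching parameters. This is the Matsumoto--Yor property \cite{MY}. Letac and Weso{\l}owski \cite{LW} established it for all parameters and proved the converse.
\item[\textbf{(b)}] For $f(x)=-\log x$, the independence of $U$ and $V$ is that of $X+Y$ and $X/Y$, as noted in \cite{SU}. By Lukacs' theorem \cite{Lu}, it characterizes pairs of gamma laws with a common scale.
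\end{enumerate}

\item[\textbf{(2)}] Koudou and Vallois \cite{KV} asked for all decreasing bijections $f$ of $(0,\infty)$, and all laws of $X$ and $Y$, for which $U$ and $V$ are independent. They left the general problem open and treated the case where the densities are positive and twice differentiable and $1/f'$ is the sum of a power series on $(0,\infty)$. Their main result, \cite[Theorem 2.2]{KV}, states that $f$ is then, up to scaling, one of
\begin{equation}\label{four}
\frac1x,\qquad \frac1{e^x-1},\qquad \log\frac{1+x}{x},\qquad \log\frac{e^x+\delta-1}{e^x-1}\quad(\delta>0).
\end{equation}

\item[\textbf{(3)}] Later work has gone in two directions.
\begin{enumerate}
\item[\textbf{(a)}] When $f$ is a \emph{given} function from (\ref{four}), the assumptions on the laws were weakened in \cite{KV11} and then removed. For the second and third functions this is due to Piliszek and Weso{\l}owski \cite{PW}. For the fourth it is due to Ko{\l}odziejek, Letac, Piccioni and Weso{\l}owski \cite{KLPW}, the case $\delta=1$ going back to \cite{SW}. These proofs use the explicit form of $f$.
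\item[\textbf{(b)}] Gyotoku \cite{Gy} studied general real-analytic maps and positive continuous densities by means of web geometry. His Example 15 shows that analytic maps of the form (\ref{UV}) preserve a two-parameter family of product measures in which $Y$ is exponential. This family was overlooked in \cite{KV}, so that the theorem quoted in (2) needs a correction (see Section \ref{secexp}).
\end{enumerate}
A related classification, for smooth densities on the whole line, was obtained in causal inference by Zhang and Hyv\"arinen \cite{ZH}.
\end{enumerate}

In this paper we solve the problem of Koudou and Vallois with no restriction on the laws, and for every strictly monotone $f:(0,\infty)\to\R$ (Theorem \ref{main}). Apart from the trivial case of a constant $Y$, there are two kinds of solutions. In the first, $Y$ is exponential, and both $f$ and the law of $X$ may be singular. In the second, $f$ is analytic: up to scaling and an additive constant it is one of the functions (\ref{four}), or $-\log x$, or $-\log(e^x-1)$. The characterizations recalled in (1) and (3a) are special cases, and none of them is used in the proof.

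We also weaken the independence hypothesis itself. If $f$ is continuous and strictly decreasing, it suffices that $U$ be independent of $\max(V,v_0)$ for one level $v_0$ that $V$ exceeds with positive probability. To our knowledge this is new even for $f(x)=1/x$.

The main difficulty is to produce a density when $f$ is unknown and possibly singular, since neither a Jacobian nor an algebraic identity for $f$ is available. We first condition on $X$ being small, which expresses the law of $X+Y$ through $f$ and the law of $Y$. A symmetry between two test functions then bounds the distributional derivative of the law of $Y$. Both steps take place at the endpoint $0$. We do not know the answer to the analogous problem for real-valued $X$ and a decreasing bijection $f$ of $\R$.

Section \ref{sec2} contains the statements. In Section \ref{sec3} we show that $Y$ has a density. In Section \ref{sec4} we derive a functional equation and solve it. The main theorem is proved in Section \ref{sec5}, and a regularity lemma is proved in the Appendix.

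\section{Main results}\label{sec2}

For $\lambda>0$ and $x>0$ let
\[
s_\lambda(x)=\frac{e^{\lambda x}-1}{\lambda},\qquad \ell_\lambda(x)=\frac{1-e^{-\lambda x}}{\lambda},
\]
and let $s_0(x)=\ell_0(x)=x$. The sign $\propto$ denotes equality up to a positive constant factor. For a continuous decreasing function $f$, we write $|\dd f|$ for the Stieltjes measure of $-f$.

\begin{defini}
A function $f:(0,\infty)\to\R$ is of \emph{homographic type}, with parameters $\lambda,\sigma,\tau\ge0$, $\sigma+\tau>0$, if it is differentiable and
\begin{equation}\label{homog}
f'=-\frac{s_\lambda'}{s_\lambda\,(\sigma+\tau s_\lambda)}.
\end{equation}
Equivalently, up to an additive constant, $f=\sigma^{-1}\log(\tau+\sigma/s_\lambda)$ if $\sigma>0$, and $f=1/(\tau s_\lambda)$ if $\sigma=0$.
\end{defini}

Changing $f$ into $-f$ does not affect the independence of $U$ and $V$, so we only consider decreasing functions.

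\begin{theo}\label{main}
Let $f:(0,\infty)\to\R$ be strictly decreasing. Let $X$ and $Y$ be independent positive random variables, with $Y$ not almost surely constant, and define $U,V$ by (\ref{UV}). The following statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $U$ and $V$ are independent.
\item[\textup{(ii)}] $f$ is continuous, and there is $v_0\ge0$ such that $\P(V>v_0)>0$ and $U$ is independent of $\max(V,v_0)$.
\item[\textup{(iii)}] $f$ is continuous, $f(0_+)=\infty$, and there are $a,b,c>0$ such that
\begin{equation}\label{integ}
\int_1^\infty e^{-ax-cf(x)}\,\dd x<\infty,
\end{equation}
either $b=1$ or $f$ is of homographic type with parameters $\lambda,\sigma,\tau$, and
\begin{align}
\P(X\in\dd x)&\propto\bigl(\sigma+\tau s_\lambda(x)\bigr)^{1-b}e^{-ax-cf(x)}\,|\dd f|(x),\label{lawX}\\
\P(Y\in\dd y)&\propto\ell_\lambda(y)^{b-1}e^{-ay}\,\dd y.\label{lawY}
\end{align}
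\end{enumerate}
When these statements hold,
\begin{equation}\label{lawZV}
\P(X+Y\in\dd z)\propto\ell_\lambda(z)^{b-1}e^{-az-cf(z)}\,\dd z,\qquad
\P(V\in\dd v)\propto\ell_\sigma(v)^{b-1}e^{-cv}\,\dd v.
\end{equation}
All these measures are on $(0,\infty)$. For $b=1$, the factors involving $\lambda,\sigma,\tau$ are to be omitted.
\end{theo}

\begin{rem}
(1) If $Y$ is a constant $y$, then $V$ is a function of $U$. In this case (i) just says that $f(X)-f(X+y)$ is almost surely constant.

(2) Monotonicity has to be strict. Let $f$ be nonincreasing, with values $13,12,11,10$ at the points $1,2,5,6$, equal to $2$ on $[11,13]$ and to $0$ on $[15,17]$. Let $X$ be uniform on $\{1,2,5,6\}$ and let $Y$ have any law on $(10,11)$. Then $(U,V)$ is uniform on $\{0,2\}\times\{10,11\}$.

(3) For laws with full support, monotonicity is often automatic. Let $f$ be continuous, positive and constant on no interval, let $X$ and $Y$ both have support $(0,\infty)$, and assume (i). Then $U$ and $U+V=f(X)$ have the same finite essential infimum, so $V\ge0$ almost surely. By continuity $f(x)\ge f(x+y)$ for all $x,y>0$. Hence $f$ is strictly decreasing and Theorem \ref{main} applies.
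\end{rem}

\subsection{The case $b=1$}\label{secexp}

Here $Y$ and $V$ are exponential, with parameters $a$ and $c$. Condition (\ref{integ}) holds whenever $f$ is bounded below. So \emph{every} decreasing bijection of $(0,\infty)$ is a Letac--Weso{\l}owski--Matsumoto--Yor (LWMY) function in the sense of \cite{KV}: it makes $U$ and $V$ independent for some nondegenerate independent $X$ and $Y$. For analytic $f$, these are the solutions of \cite[Example 15]{Gy}. If $f'=0$ almost everywhere, the law of $X$ is singular.

For example, take $f(x)=x^{-2}$, let $Y$ be exponential with parameter $a$, and let $X$ have density proportional to $x^{-3}e^{-ax-c/x^2}$. All the assumptions of \cite[Theorem 2.2]{KV} are satisfied, but $f$ is not in the list (\ref{four}). The case is lost in \cite[Lemma 3.4]{KV}, where one divides by the second derivative of the log-density of $Y$.

\subsection{The case $b\ne1$}

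Up to the changes $f(x)\mapsto\alpha f(\beta x)+\mathrm{const}$ with $\alpha,\beta>0$, the functions of homographic type are those in the following table.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c}
f(x)&(\lambda,\sigma,\tau)&\text{density of $X$, up to a constant}\\ \hline
1/x&(0,0,1)&x^{-b-1}e^{-ax-c/x}\\
1/(e^x-1)&(1,0,1)&e^{-(a+b)x}(1-e^{-x})^{-b-1}e^{-c/(e^x-1)}\\
\log(1+1/x)&(0,1,1)&x^{c-1}(1+x)^{-b-c}e^{-ax}\\
\log\bigl(1+\delta/(e^x-1)\bigr)&(1,1,1/\delta)&e^{-(a+b)x}(1-e^{-x})^{c-1}\bigl(1+(\delta-1)e^{-x}\bigr)^{-b-c}\\
-\log x&(0,1,0)&x^{c-1}e^{-ax}\\
-\log(e^x-1)&(1,1,0)&e^{-(a-c)x}(1-e^{-x})^{c-1}
\end{array}
\]
If $\lambda=0$, then $Y$ is gamma with shape $b$ and rate $a$. If $\lambda=1$, then $e^{-Y}$ is $\mathrm{Beta}(a,b)$. Condition (\ref{integ}) is a restriction only in the last line, where it reads $a>c$.

The first four functions tend to $0$ at infinity and the last two tend to $-\infty$. Theorem \ref{main} therefore gives the following corrected and unconditional form of \cite[Theorem 2.2]{KV}.

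\begin{coro}
Let $f$ be a decreasing bijection of $(0,\infty)$. There exist independent positive $X$ and $Y$, with $Y$ neither constant nor exponential, such that $U$ and $V$ are independent, if and only if $f(x)=\alpha f_0(\beta x)$ for some $\alpha,\beta>0$ and some function $f_0$ in (\ref{four}).
\end{coro}

\section{Existence of a density for $Y$}\label{sec3}

In Sections \ref{sec3} and \ref{sec4}, $f$, $X$ and $Y$ are as in the first two sentences of Theorem \ref{main}. We set
\[
Z=X+Y,\qquad W=f(X)=U+V,
\]
and denote by $\mu,\nu,\rho$ the laws of $X,Y,Z$. Our standing assumption is that, for some $v_0\ge0$,
\begin{equation}\label{T}
\P(V>v_0)>0\quad\text{and}\quad Z\text{ is independent of }\max(V,v_0).
\end{equation}
Thus the law of $(Z,V)$ coincides on $\{v>v_0\}$ with the product of its marginals. Since $f$ is strictly decreasing, $V$ is positive and $Z$ generates the same $\sigma$-field as $U$. Hence (\ref{T}) follows from (ii), and it follows from (i) with $v_0=0$. In the present section $f$ may be discontinuous.

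\begin{lemma}\label{ends}
The essential infima of $X$ and $Y$ are $0$, $f(0_+)=\infty$, and $W$ and $V$ are unbounded above.
\end{lemma}

\begin{proof}
Let $x_0,y_0$ be these infima and let $w^*$ be the essential supremum of $W$. For $\varepsilon>0$, the event $A_\varepsilon=\{Z<x_0+y_0+\varepsilon\}$ has positive probability.

Suppose $w^*<\infty$, and choose $\varepsilon$ with $\P(Y>y_0+2\varepsilon)>0$. On $A_\varepsilon$ we have $V\le v_1:=w^*-f(x_0+y_0+\varepsilon)$ almost surely. On the event $\{W>w^*-\eta,\ Y>y_0+2\varepsilon\}$, which has positive probability for every $\eta>0$, we have $V>w^*-\eta-f(x_0+y_0+2\varepsilon)$. This bound exceeds $v_1$ for small $\eta$. So the event $\{V>\max(v_0,v_1)\}$ has positive probability. It is independent of $A_\varepsilon$ and almost surely disjoint from it, a contradiction. Hence $w^*=\infty$, which forces $x_0=0$ and $f(0_+)=\infty$.

If $y_0>0$, then $V\ge f(\varepsilon)-f(y_0)$ on $A_\varepsilon$. For small $\varepsilon$ this bound exceeds $v_0$, so by (\ref{T}) it holds almost surely. Letting $\varepsilon\to0$ gives a contradiction. Finally, $V\ge W-f(Y)$ with $W$ and $Y$ independent, so $V$ is unbounded.
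\end{proof}

\begin{lemma}\label{tilt}
The measures $\nu$ and $\rho$ have no atoms and charge every open subinterval of $(0,\infty)$. There are constants $c,C>0$ such that
\begin{equation}\label{rhonu}
\rho(\dd z)=Ce^{-cf(z)}\,\nu(\dd z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_w$ be the conditional law of $Z$ given $W>w$. This conditioning does not change the law of $Y$, and it forces $X<\varepsilon$ as soon as $w\ge f(\varepsilon)$. Hence $\rho_w\to\nu$ weakly as $w\to\infty$. Put
\[
G(t)=\P(V>t),\qquad h_w(z)=\frac{G(w-f(z))}{\P(W>w)}.
\]
The function $h_w$ is positive and nonincreasing. By (\ref{T}),
\begin{equation}\label{rhow}
\rho_w=h_w\,\rho\quad\text{on }[\varepsilon,\infty),\qquad\text{whenever } w\ge f(\varepsilon)+v_0.
\end{equation}

\emph{Upper bound.} Given $z>0$, Lemma \ref{ends} provides $\varepsilon>0$ with $\rho([\varepsilon,z])>0$. By (\ref{rhow}), $h_w(z)\le K_z:=1/\rho([\varepsilon,z])$ for large $w$. Consequently, for $\eta>0$ and large $w$,
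\[
\nu(\{z\})\le\rho_w\bigl((z,z+\eta)\bigr)\le K_z\,\rho\bigl((z,z+\eta)\bigr).
\]
Letting $\eta\to0$ shows that $\nu$, and hence $\rho=\mu*\nu$, has no atoms. By Helly's theorem, every sequence $w_n\to\infty$ has a subsequence along which $h_{w_n}$ converges pointwise to a finite nonincreasing function $h$. By bounded convergence, every such limit satisfies $\nu=h\rho$.

\emph{Lower bound.} Choose $z_1>0$ with $\nu((z_1,\infty))>0$. Since $\rho_w((z_1,\infty))\le h_w(z_1)$ for large $w$, we have $\liminf_w h_w(z_1)>0$. So $h_w(z_1/2)/h_w(z_1)$ stays bounded as $w\to\infty$. In other words, $G(w-t)/G(w)$ stays bounded for $t=f(z_1/2)-f(z_1)>0$. By iteration and monotonicity the same is true for every $t$. Thus $h_w(z_1)/h_w(z)$ stays bounded for every $z$, and every limit $h$ is positive.

It follows that $\nu$ and $\rho=\mu*\nu$ have the same support in $[0,\infty)$. This closed set contains $0$ and is stable under the addition of any point of the support of $\mu$. As the latter contains arbitrarily small positive numbers, the common support is $[0,\infty)$.

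\emph{The limit.} Two limits $h$ agree $\rho$-almost everywhere, hence on a dense set, hence at every continuity point of either of them. Fix one limit $h$. Then $h_w(z)\to h(z)$ as $w\to\infty$ at every continuity point $z$ of $h$.

We conclude with the usual argument from the theory of regular variation \cite{BGT}. The real numbers $t$ for which $r(t)=\lim_{w\to\infty}G(w-t)/G(w)$ exists in $(0,\infty)$ form a subgroup of $\R$. On this subgroup $\log r$ is additive and nondecreasing, so $r(t)=e^{ct}$ for some $c\ge0$. If $z,z'$ are continuity points of $h$, then $t=f(z)-f(z')$ belongs to the subgroup and $r(t)=h(z)/h(z')$. Hence $h\propto e^{cf}$ outside a countable set, which proves (\ref{rhonu}). Finally $c\ne0$, because $Z>Y$ implies $\rho\ne\nu$.
\end{proof}

The next proposition is the key step.

\begin{propo}\label{density}
$Y$ has a positive density $p_Y$ on $(0,\infty)$. The function $\phi=\log p_Y$ is locally Lipschitz, and its second derivative in the sense of distributions is a locally finite signed measure.
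\end{propo}

\begin{proof}
Let $\mathcal D_0$ be the space of $\chi\in C_c^\infty(0,\infty)$ with $\int\chi\,\dd\nu=0$. For $\chi\in\mathcal D_0$ define
\[
N_\chi(x)=\E\,\chi(x+Y),\qquad D(\chi)=\int\chi'\,\dd\nu,\qquad T_\chi(u)=\int_{\{f\le u\}}\chi\,\dd\nu .
\]
The function $T_\chi$ is bounded and has compact support in $\R$. By Taylor's formula,
\begin{equation}\label{taylor}
N_\chi(x)=D(\chi)\,x+O(x^2)\qquad(x\to0).
\end{equation}

\emph{Step 1: a symmetry.} Let $\chi,\chi_0\in\mathcal D_0$. We claim that, for all large $t$,
\begin{equation}\label{sym}
\E\bigl[e^{cW}T_{\chi_0}(t-W)N_\chi(X)\bigr]=\E\bigl[e^{cW}T_{\chi}(t-W)N_{\chi_0}(X)\bigr].
\end{equation}
Since $X$ and $Y$ are independent, the left-hand side equals
\[
\E\bigl[e^{cW}T_{\chi_0}(t-W)\chi(Z)\bigr]=\E\bigl[e^{cV}T_{\chi_0}\bigl(t-V-f(Z)\bigr)\chi(Z)e^{cf(Z)}\bigr].
\]
For large $t$, only values $V>v_0$ contribute. By (\ref{T}) and (\ref{rhonu}), the expectation is then $C\,\E[e^{cV}Q(t-V)]$, where
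\[
Q(u)=\int T_{\chi_0}\bigl(u-f(y)\bigr)\chi(y)\,\nu(\dd y)
=\iint_{\{f(y)+f(y')\le u\}}\chi(y)\chi_0(y')\,\nu(\dd y)\,\nu(\dd y').
\]
This expression is symmetric in $\chi$ and $\chi_0$, which proves (\ref{sym}).

\emph{Step 2: an estimate.} Fix $J=(y_1,y_2)$ with $0<y_1<y_2<\infty$. By Lemma \ref{tilt} there are nonnegative functions $\chi_+\in C_c^\infty(y_2,\infty)$ and $\chi_-\in C_c^\infty(0,y_1)$, both with $\nu$-integral $1$. Take $\chi_0=\chi_+-\chi_-$. Then $T_{\chi_0}\ge0$ everywhere and $T_{\chi_0}=1$ on $[f(y_2),f(y_1)]$.

Let $\chi\in\mathcal D_0$ be supported in $J$, and put $S_\chi(y)=\int_y^\infty\chi\,\dd\nu$. This is a continuous function on $\bar J$, whose supremum norm we denote by $\|S_\chi\|$. The function $T_\chi$ vanishes outside $[f(y_2),f(y_1)]$ and is bounded by $\|S_\chi\|$. Hence
\[
|T_\chi|\le\|S_\chi\|\,T_{\chi_0}.
\]
Let $\Lambda(t)=\E[e^{cW}T_{\chi_0}(t-W)X]$. On the event $\{T_{\chi_0}(t-W)\ne0\}$, $X$ is bounded by a constant that tends to $0$ as $t\to\infty$. So $\Lambda(t)$ is finite for large $t$. It is positive for some arbitrarily large $t$, because $W$ is unbounded. By (\ref{taylor}), the left-hand side of (\ref{sym}) is $(D(\chi)+o(1))\Lambda(t)$, and the modulus of the right-hand side is at most $\|S_\chi\|(|D(\chi_0)|+o(1))\Lambda(t)$. Therefore
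\begin{equation}\label{key}
|D(\chi)|\le|D(\chi_0)|\,\|S_\chi\|.
\end{equation}

\emph{Step 3: conclusion.} By (\ref{key}) and the Hahn--Banach and Riesz theorems, there is a finite signed measure $\vartheta$ on $\bar J$ such that, for all $\chi\in\mathcal D_0$ supported in $J$,
\[
D(\chi)=\int S_\chi\,\dd\vartheta=\int\chi(y)\,\vartheta([y_1,y])\,\nu(\dd y).
\]
The difference of the first and last terms is a linear form on $C_c^\infty(J)$ which vanishes when $\int\chi\,\dd\nu=0$. It is thus a constant multiple of $\int\chi\,\dd\nu$. So there is a function $q$ of bounded variation on $J$ with
\[
\int\chi'\,\dd\nu=-\int\chi q\,\dd\nu\qquad\text{for all }\chi\in C_c^\infty(J).
\]
The derivative of the distribution $\nu$ on $J$ is the finite measure $q\nu$. Hence $\nu$ has a bounded density $p_Y$ on $J$. Then $p_Y'=qp_Y$ is bounded, so $p_Y$ can be taken Lipschitz, and $p_Y(y)=K\exp\int_{y_1}^yq$. Here $K>0$ since $\nu(J)>0$. Thus $\phi'=q$ almost everywhere on $J$. As $J$ is arbitrary, the proposition follows.
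\end{proof}

\begin{lemma}\label{cont}
If $U$ and $V$ are independent, then $f$ is continuous.
\end{lemma}

\begin{proof}
By Lemma \ref{tilt}, $U=f(Z)$ has no atoms. Neither does $W=U+V$, nor therefore $X$. So $X$ is almost surely a continuity point of $f$. As $Y$ has essential infimum $0$, it follows that $\P(V<\eta)>0$ for all $\eta>0$.

Suppose that $\eta:=f(x_-)-f(x_+)>0$ for some $x$. Choose $\eta'>0$ with $\P(\eta'<V<\eta)>0$. The event $\{f(x_+)-\eta'<U\le f(x_+)\}$ also has positive probability, because $\rho$ charges every interval $(x,x+\varepsilon)$. On the intersection of these two independent events, $f(x_+)<f(X)<f(x_-)$, and so $X=x$. This contradicts the absence of atoms.
\end{proof}

\section{The set of all possible functions}\label{sec4}

Throughout this section we assume (\ref{T}) and that $f$ is continuous. Then $f$ is a homeomorphism onto an interval $(m,\infty)$, where $m\ge-\infty$, and we denote its inverse by $g$. Our goal is the following result.

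\begin{theo}\label{class}
Either $Y$ is exponential, or $f$ is of homographic type and (\ref{lawY}) holds for some $a,b>0$.
\end{theo}

Consider the open set
\[
\Omega=\{(x,z)\in(0,\infty)^2:\ f(x)-f(z)>v_0\}.
\]
For fixed $z>0$ and $y>0$, the points $(x,z)$ and $(x,x+y)$ lie in $\Omega$ for all small $x$, because $f(0_+)=\infty$.

\begin{lemma}
There are continuous functions $\psi$ on $(v_0,\infty)$ and $\theta$ on $(m+v_0,\infty)$ such that
\begin{equation}\label{FE}
\phi(z-x)-\phi(z)=\psi\bigl(f(x)-f(z)\bigr)-\theta\bigl(f(x)\bigr),\qquad(x,z)\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ and $\omega$ be the laws of $V$ and $W$. By (\ref{rhonu}), $Z$ has the positive continuous density $p_Z=Ce^{-cf}p_Y$. Let $\xi$ be continuous with compact support in $(m,\infty)$. We compute the measure $\E[\xi(W);Z\in\dd z]$ first from the independence of $X$ and $Y$, and then from (\ref{T}). This gives
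\[
\int\xi(w)\,p_Y\bigl(z-g(w)\bigr)\,\omega(\dd w)=p_Z(z)\int\xi\bigl(f(z)+v\bigr)\,\kappa(\dd v)
\]
for almost all $z$ such that $f(z)+v_0<\min\operatorname{supp}\xi$. Both sides are continuous there, so the equality holds for all such $z$. Hence, for every $u>m$,
\begin{equation}\label{slices}
\kappa(\dd w-u)=H(u,w)\,\omega(\dd w)\ \text{ on }(u+v_0,\infty),\qquad
H(u,w):=\frac{p_Y(g(u)-g(w))}{p_Z(g(u))}.
\end{equation}
The function $H$ is positive and continuous. Integrating over $u\in(u_1,u_2)$, where $m<u_1<u_2$, we get
\[
\kappa\bigl((w-u_2,w-u_1)\bigr)\,\dd w=\Bigl(\int_{u_1}^{u_2}H(u,w)\,\dd u\Bigr)\omega(\dd w)\quad\text{on }(u_2+v_0,\infty).
\]
So $\omega$ is absolutely continuous on $(m+v_0,\infty)$. By (\ref{slices}), $\kappa$ has no atoms in $(v_0,\infty)$, and the last display now shows that $\omega$ has a continuous density $p_W$ on $(m+v_0,\infty)$. By (\ref{slices}) again, $\kappa$ has a continuous density $p_V$ on $(v_0,\infty)$, and
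\begin{equation}\label{prod}
p_V(w-u)=H(u,w)\,p_W(w),\qquad u>m,\quad w>u+v_0.
\end{equation}
Any two points of $(v_0,\infty)$ can be written as $w-u$ and $w-u'$ with the same $w$ and with $u,u'>m$. So $p_V$ vanishes everywhere or nowhere. Since $\P(V>v_0)>0$, both $p_V$ and $p_W$ are positive. Taking logarithms in (\ref{prod}) gives (\ref{FE}), with $\psi(v)=\log p_V(v)+cv$ and $\theta(w)=\log p_W(w)+cw-\log C$.
\end{proof}

The proof of the next lemma is in the Appendix.

\begin{lemma}\label{smooth}
If $\psi$ is not affine, then $f$, $\phi$ and $\psi$ are of class $C^\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose first that $\psi$ is affine on some half-line $(v_1,\infty)$. Fix $z,z'>0$. By (\ref{FE}), the quantity
\[
[\phi(z-x)-\phi(z)]-[\phi(z'-x)-\phi(z')]
\]
does not depend on $x$ when $x$ is small. It tends to $0$ with $x$, so it vanishes for small $x$. The locally Lipschitz function $\phi$ thus has the same derivative at all its points of differentiability. Hence it is affine, and $Y$ is exponential.

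From now on, suppose that $\psi$ is affine on no such half-line. By Lemma \ref{smooth} we may apply $\partial_x\partial_z$ to (\ref{FE}), which gives
\begin{equation}\label{second}
\phi''(z-x)=f'(x)f'(z)\,\psi''\bigl(f(x)-f(z)\bigr),\qquad(x,z)\in\Omega.
\end{equation}

\emph{Step 1: $\phi''$ and $f'$ have no zeros.} Suppose $\phi''(y)=0$. Since $f$ is strictly monotone, the set of $x$ with $f'(x)f'(x+y)\ne0$ is open and dense. By (\ref{second}) and continuity, $\psi''(f(x)-f(x+y))=0$ for all small $x$. But $f(x)-f(x+y)$ is continuous and tends to $\infty$ as $x\to0$. So $\psi''$ vanishes on a half-line, a contradiction. Thus $\phi''$ has no zeros. Taking $x$ small in (\ref{second}), we see that $f'(z)\ne0$ for every $z$.

\emph{Step 2: a differential equation.} As in \cite{KV}, put $F=1/f'$. Put also $L=-\phi'''/\phi''$. By (\ref{second}), $\phi''(z-x)F(x)F(z)$ is a function of $f(x)-f(z)$, so it is annihilated by $F(x)\partial_x+F(z)\partial_z$. This means that
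\begin{equation}\label{delay}
F'(z)+F'(x)=L(z-x)\bigl(F(z)-F(x)\bigr),\qquad(x,z)\in\Omega.
\end{equation}
Equation (\ref{delay}) is a form of the delay equation of \cite[Lemma 3.6]{KV}, which is solved there by power series. We proceed by elimination instead. Applying $\partial_x+\partial_z$ gives $F''(z)+F''(x)=L(z-x)(F'(z)-F'(x))$. Multiplying by $F(z)-F(x)$ and using (\ref{delay}), we obtain
\[
\bigl(F''(z)+F''(x)\bigr)\bigl(F(z)-F(x)\bigr)=F'(z)^2-F'(x)^2.
\]
Now apply $\partial_x\partial_z$:
\begin{equation}\label{wronsk}
F'''(x)F'(z)=F'''(z)F'(x),\qquad(x,z)\in\Omega.
\end{equation}
Since $f(0_+)=\infty$, $F$ is not constant near $0$, so $F'(x)\neq0$ for some arbitrarily small $x$. Fix $z_1$ with $F'(z_1)\ne0$ and let $k=F'''(z_1)/F'(z_1)$. Given $z>0$, choose $x$ such that $F'(x)\ne0$ and both $(x,z_1)$ and $(x,z)$ lie in $\Omega$. Two applications of (\ref{wronsk}) give $F'''(x)=kF'(x)$ and then $F'''(z)=kF'(z)$. Hence
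\begin{equation}\label{ode}
F'''=kF'\quad\text{on }(0,\infty).
\end{equation}

\emph{Step 3: the function $f$.} By (\ref{ode}), $F$ extends analytically to $\R$. We have $F(0)=0$, for otherwise $f$ would be bounded near $0$. If $k<0$, then $F$ is periodic and has positive zeros, which is impossible. So $k=\lambda^2$ with $\lambda\ge0$. The solutions of (\ref{ode}) that vanish at $0$ are the linear combinations of $s_\lambda/s_\lambda'$ and $s_\lambda^2/s_\lambda'$. Therefore
\[
F=-s_\lambda(\sigma+\tau s_\lambda)/s_\lambda'
\]
for some real $\sigma,\tau$. Since $F<0$ and $s_\lambda$ takes every positive value, $\sigma,\tau\ge0$ and $\sigma+\tau>0$. This is (\ref{homog}).

\emph{Step 4: the law of $Y$.} Let $L_\lambda(y)=\lambda\coth(\lambda y/2)$ for $\lambda>0$, and $L_0(y)=2/y$. Every solution of (\ref{ode}) satisfies (\ref{delay}) with $L_\lambda$ in place of $L$, as one checks on the basis $1,e^{\lambda x},e^{-\lambda x}$, or $1,x,x^2$. For fixed $y$ and small $x$ we have $(x,x+y)\in\Omega$, and $F(x+y)\ne F(x)$ because $F(y)\ne F(0)$. Hence $L=L_\lambda$, that is, $\phi''$ solves the linear equation $A'=-L_\lambda A$. So does the nonzero function $(\log\ell_\lambda)''=-s_\lambda'/s_\lambda^2$. Consequently
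\[
\phi(y)=(b-1)\log\ell_\lambda(y)-ay+\mathrm{const}
\]
for some real $a,b$. Integrability of $p_Y$ at $0$ gives $b>0$, and integrability at infinity then gives $a>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

We begin with an observation. Let $a,b,c>0$, and suppose that $b=1$ or that $f$ is of homographic type. Then (\ref{integ}) is equivalent to
\begin{equation}\label{integ2}
\int_0^\infty\ell_\lambda(z)^{b-1}e^{-az-cf(z)}\,\dd z<\infty.
\end{equation}
Indeed, the integral over $(0,1)$ is always finite, which settles the case $b=1$. If $f$ is of homographic type with $\tau>0$, it is bounded below and both conditions hold. If $\tau=0$, then $e^{-cf}\propto s_\lambda^{c/\sigma}$ and both conditions say that $a\sigma>c\lambda$.

\medskip
\noindent\emph{(iii) implies (i) and (\ref{lawZV}).} Let $f$ be of homographic type. For $0<x<z$, direct substitution gives
\[
\frac{\ell_\lambda(z-x)}{\ell_\lambda(z)}=1-\frac{s_\lambda(x)}{s_\lambda(z)},\qquad
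\ell_\sigma\bigl(f(x)-f(z)\bigr)=\frac{1/s_\lambda(x)-1/s_\lambda(z)}{\tau+\sigma/s_\lambda(x)}.
\]
Hence
\begin{equation}\label{ident}
\frac{\ell_\lambda(z-x)}{\sigma+\tau s_\lambda(x)}=\ell_\lambda(z)\,\ell_\sigma\bigl(f(x)-f(z)\bigr).
\end{equation}

Now take $f,a,b,c$ as in (iii), and let $M$ be the product of the measures on the right-hand sides of (\ref{lawX}) and (\ref{lawY}). The image of $|\dd f|$ under $f$ is Lebesgue measure on the range of $f$, an open interval which is unbounded above. So the image of $M$ under $(x,y)\mapsto(z,w)=(x+y,f(x))$ is carried by $\{z>0,\ w>f(z)\}$, where it has the density
\[
\Bigl(\frac{\ell_\lambda(z-x)}{\sigma+\tau s_\lambda(x)}\Bigr)^{b-1}e^{-az-cw},\qquad x=f^{-1}(w).
\]
The map $(z,w)\mapsto(z,v)=(z,w-f(z))$ preserves Lebesgue measure, by Fubini's theorem. By (\ref{ident}), or trivially if $b=1$, the image of $M$ in the variables $(z,v)\in(0,\infty)^2$ has the density
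\[
\ell_\lambda(z)^{b-1}e^{-az-cf(z)}\cdot\ell_\sigma(v)^{b-1}e^{-cv}.
\]
This is a product, and it is integrable by (\ref{integ2}). Therefore $M$ is finite, so that (\ref{lawX}) does define a probability law. Moreover $Z$ and $V$ are independent, with the laws (\ref{lawZV}).

\medskip
\noindent\emph{(i) implies (ii).} Take $v_0=0$ and apply Lemma \ref{cont}.

\medskip
\noindent\emph{(ii) implies (iii).} By Lemma \ref{ends}, $f(0_+)=\infty$. By Theorem \ref{class}, (\ref{lawY}) holds for some $a,b>0$, and either $b=1$ or $f$ is of homographic type. By Lemma \ref{tilt}, $\rho$ is the first law in (\ref{lawZV}) for some $c>0$. In particular (\ref{integ2}) holds, and so does (\ref{integ}).

Let $\mu^*$ be the probability law defined by the right-hand side of (\ref{lawX}) with these parameters. The first part of the proof shows that $\mu^**\nu=\rho=\mu*\nu$. The Laplace transform of $\nu$ is positive on $[0,\infty)$, so $\mu$ and $\mu^*$ have the same Laplace transform. Hence $\mu=\mu^*$. \qed

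\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{smooth}]
We use the classical device of integrating a functional equation against a test function (see \cite{Ac}). Fix $z_0>0$ and put $u_0=f(z_0)$. For $\xi\in C_c^\infty(u_0+v_0,\infty)$ define
\[
A_\xi(z)=\int\xi(w)\,\phi\bigl(z-g(w)\bigr)\,\dd w,\qquad B_\xi(u)=\int_{v_0}^\infty\xi(u+v)\,\psi(v)\,\dd v.
\]
The function $B_\xi$ is $C^\infty$ near $u_0$. By Proposition \ref{density}, $A_\xi$ is Lipschitz near $z_0$. Put $x=g(w)$ in (\ref{FE}), multiply by $\xi(w)$ and integrate. For $z$ near $z_0$ this gives
\begin{equation}\label{avg}
A_\xi(z)-\phi(z)\int\xi(w)\,\dd w=B_\xi\bigl(f(z)\bigr)+\mathrm{const}.
\end{equation}

Since $\psi$ is not affine, there is $\zeta\in C_c^\infty(v_0,\infty)$ with $\int\zeta''\psi\ne0$. For $\xi(w)=\zeta'(w-u_0)$ we have $\int\xi=0$ and $B_\xi'(u_0)\ne0$. So $B_\xi$ has a smooth local inverse. As $f$ is continuous, (\ref{avg}) yields
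\begin{equation}\label{inv}
f(z)=B_\xi^{-1}\bigl(A_\xi(z)-\mathrm{const}\bigr)\quad\text{near }z_0.
\end{equation}
The point $z_0$ being arbitrary, $f$ is locally Lipschitz on $(0,\infty)$.

We may now substitute $w=f(x)$ in $A_\xi$, for any $\xi$ as above. Near $z_0$ we get
\[
A_\xi=\phi*\eta,\qquad A_\xi''=\phi''*\eta,\qquad\text{where }\eta=-(\xi\circ f)\,f'.
\]
Here $\eta$ has compact support in $(0,z_0)$, so only the restriction of $\phi''$ to a compact subset of $(0,\infty)$ is involved. By Proposition \ref{density}, this restriction is a finite signed measure. Since $\eta$ is bounded, so is $A_\xi''$. Hence $A_\xi$ is $C^1$, and by (\ref{inv}) $f$ is $C^1$ on $(0,\infty)$.

If $f$ is $C^{n+1}$ on $(0,\infty)$ for some $n\ge0$, then $\eta$ is $C^n$, and so is $\phi''*\eta$. Then $A_\xi$ is $C^{n+2}$, and by (\ref{inv}) so is $f$. By induction, $f$ and all the functions $A_\xi$ are $C^\infty$. Taking $\int\xi=1$ in (\ref{avg}) shows that $\phi$ is $C^\infty$.

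Finally, choose $z_0$ with $f'(z_0)\ne0$, so that $g$ is smooth near $u_0=f(z_0)$. Given $v>v_0$, put $w=u_0+v$. By (\ref{FE}),
\[
\psi(w-u)=\phi\bigl(g(u)-g(w)\bigr)-\phi\bigl(g(u)\bigr)+\theta(w)
\]
for $u$ near $u_0$. The right-hand side is smooth in $u$, so $\psi$ is smooth near $v$.
\end{proof}

\end{document}
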